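# Permanent and Exact Statistics-Induced Caging of N Anyons in the Anyon-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Aharonov-Bohm (AB) caging of $N$ anyons that start on one site of an Anyon-Hubbard lattice. Statistics-induced caging was recently predicted for two anyons on a four-site plaquette and explained with a second-order doublon model. We show that this cage has a finite lifetime in the underlying Hubbard Hamiltonian, and we construct cages that do not decay. On the elliptically driven plaquette, a small extra detuning allows an exact quasienergy crossing at finite frequency. For every $N\ge2$, every statistical phase and every interaction $U\neq0$, the occupation of the opposite site then stays of order $(J_{\rm eff}/U)^2$ for all times. For two anyons a static detuning suffices. On the infinite rhombic chain, pulsed hopping gives a cage with exactly zero leakage at any interaction strength, including $U=0$ for nonbosonic statistics. The cluster is confined when its flux is $\pi$ and spreads ballistically otherwise.

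## I. Introduction

The Anyon-Hubbard model describes one-dimensional anyons as bosons with density-dependent hopping phases [1], and it has been realized with ultracold atoms [2]. Its two-body problem on a ring is solvable [3], and its statistical phase can bind several particles [4]. Interference of such clusters offers a way to measure the statistics.

AB caging is the complete suppression of transport by a $\pi$ flux [5], and interactions generally destroy it [6]. It survives exactly for specially matched interactions in lattices whose single-particle bands are all flat [7]. With Hubbard interactions it reappears for tightly bound pairs [8] and $N$-boson clusters [9], but higher-order processes restore a small dispersion [9].

Zhou, Guo, Wu, Hu and Luo [10] showed that the statistical phase can supply the flux. Two strongly interacting anyons on a plaquette are caged at statistical parameter $\kappa=1/2$, and an elliptical drive moves this point to any $\kappa$. Their derivation is of leading order in the inverse frequency and of second order in the ratio of renormalized hopping to interaction. It leaves open whether the cage lasts, whether it exists for more particles or on an extended lattice, and whether the interaction must dominate the hopping.

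Here we answer these questions analytically. The cage of Ref. [10] opens at fourth order, and no choice of flux repairs it. With an added detuning, the same drive cages any number of anyons permanently, up to a small time-independent error. With pulsed hopping, the error vanishes and no small parameter is needed.

Section II defines the model. Section III treats the undriven plaquette, and Sec. IV proves permanent caging under the harmonic drive. Section V constructs the exact cage on the rhombic chain, and Sec. VI concludes.

## II. Model

We set $\hbar=1$ and $\gamma=\kappa\pi$, and fix the particle number $N\ge2$. On an ordered set of sites, anyons are defined from bosons by $a_j=b_j\exp(i\gamma\sum_{k<j}n_k)$. Then $[a_j,a_j^\dagger]=1$ and, for $j\ne k$,

$$
a_ja_k^\dagger=z_{jk}\,a_k^\dagger a_j,\qquad a_ja_k=z_{kj}\,a_ka_j,\qquad z_{jk}=e^{i\gamma\,{\rm sgn}(j-k)}. \tag{1}
$$

The cluster state $|N\rangle_j$ has all particles on site $j$. Measured from its energy, the interaction is

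$$
h_0=\frac U2\sum_jn_j(n_j-1)-\frac U2N(N-1)=-U\sum_{i<j}n_in_j. \tag{2}
$$

The plaquette Hamiltonian, with $a_5=a_1$ and $J>0$, is

$$
H(t)=-J\sum_{j=1}^4(a_j^\dagger a_{j+1}+{\rm H.c.})+h_0+\sum_jV_j(t)n_j, \tag{3}
$$

$$
V_3=-V_1=x\omega\cos\theta\cos\omega t,\qquad V_{2,4}=\pm x\omega\sin\theta\sin\omega t+m\omega+\delta. \tag{4}
$$

Here $x$ is the dimensionless amplitude, $\theta$ the polarization angle, $m$ an integer, and $T=2\pi/\omega$ the period. Reference [10] studies $N=2$ and $\delta=0$.

Let $\Lambda_j=b_j^\dagger b_{j+1}e^{i\gamma n_j}$. Then $a_j^\dagger a_{j+1}=\Lambda_j$ for $j\le3$, while $a_4^\dagger a_1=e^{-i\gamma(N-1)}\Lambda_4$. As in Ref. [10], a transformation $\exp[-i\sum_j\chi_j(t)n_j]$ spreads this twist over the four links and removes all potentials except $\delta$. It leaves occupations unchanged and gives

$$
H'(t)=h_0+\delta D+W(t),\qquad W(t)=-J\sum_j\left[e^{-i\gamma(N-1)/4}f_j(t)\Lambda_j+{\rm H.c.}\right], \tag{5}
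$$

where $D=n_2+n_4$ and

$$
f_1=(-1)^me^{-ix\sin(\omega t-\theta)-im\omega t},\quad f_2=e^{-ix\sin(\omega t+\theta)+im\omega t},\quad f_{j+2}(t)=f_j(t+T/2). \tag{6}
$$

Each $f_j$ has mean $\mathcal J_m(x)e^{-im\theta}$, with $\mathcal J_m$ a Bessel function. The mean hopping is therefore

$$
\overline W=-g\sum_j(e^{i\alpha}\Lambda_j+{\rm H.c.}),\qquad g=J\mathcal J_m(x),\qquad \alpha=-m\theta-\frac{\gamma(N-1)}4, \tag{7}
$$

and $J_{\rm eff}=|g|$. The undriven model is the case $x=m=0$.

Since $\Lambda_j^N|N\rangle_{j+1}=N!\,e^{i\gamma N(N-1)/2}|N\rangle_j$, a cluster acquires the phase $\phi=N\alpha+\gamma N(N-1)/2$ per link. Its flux is

$$
\Phi_N=4\phi=N(N-1)\kappa\pi-4Nm\theta. \tag{8}
$$

On the plaquette we always start from $|\psi(0)\rangle=|N\rangle_1$. Our all-time bounds rest on the following observation. Let $|\pm\rangle=(|N\rangle_1\pm|N\rangle_3)/\sqrt2$. Suppose there are two exact solutions $e^{-i\varepsilon_\pm t}u_\pm(t)$, with real $\varepsilon_\pm$ and $\|u_\pm(t)-|\pm\rangle\|\le\eta$ for all $t$. Put $\Omega=\varepsilon_+-\varepsilon_-$.

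The sum of these solutions, divided by $\sqrt2$, starts within $\sqrt2\eta$ of $\psi(0)$. By unitarity it stays that close to $\psi(t)$. Up to a phase, it is also within $\sqrt2\eta$ of $\cos(\Omega t/2)|N\rangle_1-i\sin(\Omega t/2)|N\rangle_3$. Because $\|n_3\|=N$,

$$
\left|\sqrt{\langle n_3(t)\rangle}-\sqrt N\,|\sin(\Omega t/2)|\right|\le2\sqrt{2N}\,\eta\qquad\text{for all }t. \tag{9}
$$

## III. The Undriven Case

### A. Finite lifetime without detuning

Take $N=2$ and $\delta=0$. For $0<|g|\ll|U|$ and every $\kappa$ and $\alpha$, the infinite-time average under $h_0+\overline W$ satisfies

$$
\overline{\langle n_3\rangle}\ge\tfrac14-O(|g/U|). \tag{10}
$$

This covers both the static Hamiltonian and the time-averaged Floquet Hamiltonian of Ref. [10].

To derive it, we may assume $U>0$, since $b_j\to(-1)^jb_j$ reverses the hopping. We also add back the doublon energy $U$. Write $|i,j\rangle$ for the normalized state with particles on sites $i$ and $j$. The sector of total momentum $K$ contains $\sum_je^{iKj}|j,j\rangle$ and $\sum_je^{iKj}|j,j+1\rangle$. For $K=0,\pi$ it also contains $\sum_je^{iKj}|j,j+2\rangle$.

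The hopping connects these states in a chain. After normalization, the squared moduli of the two couplings are

$$
\rho_K=4g^2[1+\cos(K+\phi)],\qquad \sigma_{0,\pi}=4g^2(1\pm\cos2\alpha),\qquad\sigma_{\pm\pi/2}=0.
$$

The doublon level $E_K\ge U$ therefore obeys the exact equation

$$
E_K(E_K-U)=\rho_K+\frac{\rho_K\sigma_K}{E_K^2-\sigma_K}. \tag{11}
$$

Its eigenvector differs from the first basis state by $O(g/U)$. Uniformly in time,

$$
\langle n_3(t)\rangle=\tfrac18\left|e^{-iE_0t}+e^{-iE_\pi t}-e^{-iE_{\pi/2}t}-e^{-iE_{-\pi/2}t}\right|^2+O(g/U). \tag{12}
$$

The sum vanishes identically only if $\{E_0,E_\pi\}=\{E_{\pi/2},E_{-\pi/2}\}$. Suppose this holds. Since $\rho_0+\rho_\pi=\rho_{\pi/2}+\rho_{-\pi/2}$, Eq. (11) forces $\rho_0\sigma_0=\rho_\pi\sigma_\pi=0$. It then gives $\{\rho_0,\rho_\pi\}=\{\rho_{\pi/2},\rho_{-\pi/2}\}$, that is, $|\cos\phi|=|\sin\phi|$. Hence $\rho_0,\rho_\pi>0$ and $\sigma_0=\sigma_\pi=0$. This contradicts $\sigma_0+\sigma_\pi=8g^2$.

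After equal frequencies are collected, the coefficients in Eq. (12) are thus integers that sum to zero and are not all zero. Their squares sum to at least 2, which proves Eq. (10).

At the static point $\kappa=1/2$ we have $\phi=-2\alpha=\pi/4$. Equation (11) splits the two pairs that are degenerate at second order:

$$
E_0-E_{-\pi/2}\simeq(24+16\sqrt2)\frac{J^4}{U^3},\qquad E_\pi-E_{\pi/2}\simeq(24-16\sqrt2)\frac{J^4}{U^3}. \tag{13}
$$

The cage lasts for a time of order $U^3/J^4$, and $\overline{\langle n_3\rangle}=1/2+O(J/U)$. The degeneracy reported in Ref. [10] is exact only within the second-order model.

### B. Permanent caging by a static detuning

For every $\kappa\in[0,1]$ and sufficiently large $|U|/J$, there is a detuning $\delta$ at which two undriven anyons satisfy $\sup_t\langle n_3(t)\rangle=O(J^2/U^2)$.

Fix $y=\delta/U\notin\{0,\frac12,1\}$. The Hamiltonian commutes with translation by two sites. At $J=0$, zero is a simple eigenvalue in each of the two symmetry sectors, with eigenvector $|\pm\rangle$. Analytic perturbation theory gives Eq. (9) with $\eta=O(J/|U|)$. The leading term of $\Omega$ is twice the sum over four-hop paths from $|1,1\rangle$ to $|3,3\rangle$.

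The first and third intermediate states of each path have energy $\delta-U$. The middle states contribute as follows, with $c=\cos\gamma$.

| Occupied sites | Energy | Summed hopping products |
|---|---|---|
| $(2,2)$ and $(4,4)$ | $2\delta$ | $4J^4(e^{i\gamma}+e^{-i\gamma})$ |
| $(1,3)$ | $-U$ | $8J^4$ |
| $(2,4)$ | $2\delta-U$ | $4J^4(1+c)$ |

Adding the three contributions gives

$$
\Omega=-\frac{8J^4}{U^3}\left[\frac{4y^2-3(1+c)y+c}{y(1-2y)(1-y)^2}+O(J/U)\right]. \tag{14}
$$

The numerator has two simple real roots, because its discriminant is $9c^2+2c+9>0$. A root equals $0$, $\frac12$ or $1$ only for $c=0$, $-1$ or $\frac12$, and the other root is then $\frac34$, $-\frac12$ or $\frac18$. An admissible root therefore always exists. The exact splitting changes sign near it and so has a zero, where Eq. (9) gives the claimed bound.

The cage is selective. The numerator is linear in $c$ with slope $1-3y$, and $y=1/3$ is never a root. Any other fixed $\kappa\in[0,1]$ thus has $\Omega\neq0$ at large $|U|/J$, and the pair tunnels to site 3.

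## IV. Floquet Engineering of Permanent Caging

We now treat any $N\ge2$ with the full Hamiltonian (3). Let $U$, $m$ and $\mathcal J_m(x)$ be nonzero, and set

$$
\delta=g,\qquad\lambda=\frac{|g|}{|U|},\qquad\mu=\frac{|U|}{\omega\mathcal J_m(x)^2},\qquad t_N=\frac{N(-g)^N}{(N-1)!\,U^{N-1}}. \tag{15}
$$

**Result 1.** There is $c_N>0$ such that, for $\lambda,\mu\le c_N$ and all real $\kappa$, $\theta$ and $t$,

$$
\sqrt{\langle n_3(t)\rangle}=\sqrt N\,|\sin(\Omega t/2)|+O(\lambda),\qquad \Omega=-\frac{4t_N^2}{N\delta}\left[\cos\frac{\Phi_N}2+\mathcal R(\kappa,\theta)\right]. \tag{16}
$$

The remainder is real and continuous, with $|\mathcal R|+|\partial_\kappa\mathcal R|=O(\lambda+\mu)$. All constants depend only on $N$.

The hypotheses can be met for arbitrarily weak $U\ne0$. One first chooses $x$ so that $\lambda$ is small, and then a finite $\omega$ so that $\mu$ is small. Equation (16) has two consequences.

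*Caging.* For each $\kappa$ and each integer $n$, the intermediate value theorem gives an angle $\theta$ with $\Phi_N=(2n+1)\pi+O(\lambda+\mu)$ and $\Omega=0$. At this angle,

$$
\sup_t\langle n_3(t)\rangle=O(J_{\rm eff}^2/U^2). \tag{17}
$$

*Selectivity.* At fixed $\theta$, the bounds on $\mathcal R$ leave exactly one zero in $\kappa$ near each solution of $\cos(\Phi_N/2)=0$, and none elsewhere. For every other $\kappa$, the occupation of site 3 reaches $N-O(\lambda)$.

Crossings between opposite generalized parities are familiar from coherent destruction of tunneling [11]. Splittings quenched by interference are known from spin tunneling [12]. Here the detuning reduces the two degeneracies required in Sec. III A to one, which the flux can enforce.

We derive Eq. (16) by three exact eliminations. Use units with $|U|=1$, so that

$$
J^2/\omega=\mu\lambda^2,\qquad J/\omega\le\mu\lambda,\qquad1/\omega\le\mu. \tag{18}
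$$

Consider $\mathcal K=-i\partial_t+H'(t)$ on $T$-periodic functions [13], with the time-averaged norm. By Eq. (6), it commutes with the parity $\mathcal P$ that combines $j\to j+2$ with $t\to t+T/2$. We solve $\mathcal Ku=Eu$ for complex $|E|\le\lambda$. We also continue all matrix elements analytically to $|{\rm Im}\,\kappa|\le1$, where still $\|W(t)\|=O(J)$. Let $d(a,b)$ be the least number of hops between Fock states $a$ and $b$.

*Step 1: nonzero harmonics.* Let $G_0=(E-\ell\omega-h_0-\delta D)^{-1}$ on the harmonics $e^{i\ell\omega t}$ with $\ell\ne0$, and $G_0=0$ on $\ell=0$. For small $\mu$, its norm on harmonic $\ell$ is at most $2/(|\ell|\omega)$. Eliminating these harmonics leaves $h_0+\delta D+\overline W+\Sigma(E)$, where

$$
\Sigma(E)=\sum_{p\ge2}P_0W(G_0W)^{p-1}P_0
$$

and $P_0$ projects on $\ell=0$. By Eq. (18), the $p$th term has norm at most $\mu(C\lambda)^p$. Its $(a,b)$ element vanishes for $p<d(a,b)$. With $Z=\overline W+\Sigma$, it follows that

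$$
\Sigma_{ab}=O\big(\mu\lambda^{\max(d,2)}\big),\qquad Z_{ab}=O\big(\lambda^{\max(d,1)}\big). \tag{19}
$$

*Step 2: broken clusters.* Let $G_1=(E-h_0-\delta D)^{-1}$ on the non-cluster states, and $G_1=0$ on the clusters. On the former, $|h_0|\ge1$, so $G_1=-h_0^{-1}[1+O(\lambda)]$. Eliminating them leaves the $4\times4$ matrix $\delta D+M(E)$, where $M$ is the cluster block of $\sum_{p\ge1}Z(G_1Z)^{p-1}$.

By Eq. (19) and the triangle inequality, the $p$th term is at most $C^p\lambda^{\max(d,p)}$ between states at distance $d$. Contributions containing $\Sigma$ carry an extra factor $\mu$. Also, $\overline W$ has no elements between clusters.

Adjacent clusters have $d=N$ and are joined by a unique shortest path. Its numerator is $(-g)^NN!\,e^{\pm i\phi}$, and its denominators are $Uk(N-k)$ for $k=1,\dots,N-1$. Opposite clusters have $d=2N$. Hence

$$
M_{jj}=O(\lambda^2),\qquad M_{j,j\pm1}=t_Ne^{\pm i\phi}[1+O(\lambda+\mu)],\qquad M_{j,j+2}=O(\lambda^{2N}). \tag{20}
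$$

*Step 3: sites 2 and 4.* Their block is $N\delta+O(\lambda^2)$, and $|E-N\delta|\ge\lambda$. Its resolvent is therefore $O(1/\lambda)$. Eliminating it leaves a $2\times2$ matrix $F(E)$ on sites 1 and 3, analytic and $O(\lambda^2)$ for $|E|\le\lambda$.

Every projection used commutes with $\mathcal P$, so $F_{11}=F_{33}$ and $F_{13}=F_{31}$. For $E=O(\lambda^2)$, the resolvent equals $-(N\delta)^{-1}[1+O(\lambda)]$, and Eq. (20) gives

$$
F_{13}(E)=-\frac{t_N^2}{N\delta}\left[e^{2i\phi}+e^{-2i\phi}+O(\lambda+\mu)\right]. \tag{21}
$$

The eigenvalue equations are now $E=F_{11}(E)\pm F_{13}(E)$. By Cauchy's estimate, their right sides have derivative $O(\lambda)$ on $|E|\le\lambda/2$, so they are contractions of this disk. The fixed points $\varepsilon_\pm=O(\lambda^2)$ are analytic in $\kappa$ and continuous in $\theta$. Subtracting the two equations gives

$$
\Omega\,[1+O(\lambda)]=F_{13}(\varepsilon_+)+F_{13}(\varepsilon_-).
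$$

This is the formula for $\Omega$ in Eq. (16), with $\mathcal R=O(\lambda+\mu)$ throughout the complex strip. Cauchy's estimate then bounds $\partial_\kappa\mathcal R$. For real $\kappa$, the operator $\mathcal K$ is self-adjoint, so $\varepsilon_\pm$ are real.

Finally, we rebuild the eigenfunctions $u_\pm$ from $|\pm\rangle$. Step 3 adds $O(\lambda^{N-1})$, and Step 2 adds $O(\lambda)$. Step 1 adds $G_0Wu_\pm$. By the Cauchy-Schwarz inequality, the norm of this function at any time is at most

$$
\sum_{\ell\ne0}\frac{2\|(Wu_\pm)_\ell\|}{|\ell|\omega}=O(J/\omega)=O(\lambda).
$$

Equation (9) applies with $\eta=O(\lambda)$, which completes the derivation.

## V. Exact Caging on the Rhombic Chain

The remaining leakage and the small parameters can both be removed if the hopping is modulated in steps, as in Ref. [14].

Consider an infinite chain whose $n$th rhombus has corners $(1,2,3,4)=(A_n,B_n,A_{n+1},C_n)$. We order the sites as

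$$
\cdots<A_n<C_{n-1}<B_n<A_{n+1}<C_n<\cdots,
$$

so that each rhombus has the ordering of Sec. II. The Hamiltonian is

$$
H(t)=-\sum_n\sum_{j=1}^4\left[J_j(t)e^{-i\theta}a_{j,n}^\dagger a_{j+1,n}+{\rm H.c.}\right]+h_0. \tag{22}
$$

The four complex amplitudes $J_j(t)$ are the same in every rhombus, and $U$ is constant. Now $\theta$ is a fixed Peierls phase, and $\Phi_N$ is given by Eq. (8) with $m=1$. If $U\ne0$, let $\mathcal S=[0,1]$. If $U=0$, let $\mathcal S$ be any finite subset of $(0,1]$.

**Result 2.** For every $N\ge2$ and every real $U$, there are periodic, piecewise constant amplitudes $J_j(t)$ with the following properties, simultaneously for all $\theta$ and all $\kappa\in\mathcal S$. The cluster states span an exactly invariant subspace of the Floquet operator. Up to a shift of the momentum $k$, the eigenphases on this subspace are $0$ and $\pm\epsilon(k)$, where

$$
\cos\epsilon(k)=s\cos k-\frac{1-s^2}2,\qquad s=\cos\frac{\Phi_N}2. \tag{23}
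$$

For the initial state $|N\rangle_{A_0}$:

- If $s=0$, every site outside the two rhombi meeting at $A_0$ is exactly empty at all times. The state recurs every three periods.
- If $s\ne0$, the cell index $X$ of the cluster after $p$ periods satisfies $\lim_{p\to\infty}\langle X^2\rangle/p^2\ge s^2/4$.

We first construct exact beam splitters for whole clusters and then combine them into a quantum walk.

### A. Cluster gates

Put $\Gamma=\gamma N(N-1)/2$ and

$$
\phi_1=\phi_2=\phi_3=\Gamma-N\theta,\qquad\phi_4=-\Gamma-N\theta,\qquad\text{so that }\textstyle\sum_j\phi_j=\Phi_N.
$$

For each $j$ and each $u\in U(2)$, we construct a finite pulse sequence, independent of $\theta$ and $\kappa\in\mathcal S$, that acts in every rhombus as

$$
\begin{pmatrix}u_{11}&u_{12}e^{i\phi_j}\\u_{21}e^{-i\phi_j}&u_{22}\end{pmatrix}\quad\text{on }\big(|N\rangle_j,|N\rangle_{j+1}\big) \tag{24}
$$

and fixes all other cluster states.

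A gate on link 1 or 4 uses only $J_1$ and $J_4$. A gate on link 2 or 3 uses only $J_2$ and $J_3$. In either case the chain splits into disjoint three-site segments, and it suffices to treat $N$ particles on one segment. There $\theta$ is a pure gauge, which produces the factor $e^{-iNθ}$ in $e^{i\phi_j}$. We may therefore set $\theta=0$.

We use a theorem of Jurdjevic and Sussmann [15]. Given a family of Hermitian matrices $H$, let $\mathcal G$ be the connected Lie group whose algebra is generated by the $iH$. If $\mathcal G$ is compact, or if the family is closed under $H\to-H$, then every element of $\mathcal G$ is a finite product of factors $e^{-iH\tau}$ with $\tau\ge0$.

Suppose all particles lie on two sites $p<q$. They form a spin $N/2$, with $S_+=b_p^\dagger b_q$ and $S_z=(n_p-n_q)/2$, and

$$
a_p^\dagger a_q=GS_+G^\dagger,\qquad G=e^{i\gamma n_p(n_p-1)/2},\qquad h_0=U(S_z^2-N^2/4). \tag{25}
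$$

Extend $u$ to $V\in SU(N+1)$ by placing a compensating phase on a non-cluster state. Conjugation by $G$ multiplies the element ${}_p\langle N|V|N\rangle_q$ by $e^{i\Gamma}$. Links 1, 2 and 3 ascend in the site order, while link 4 descends. Thus $GVG^\dagger$ has the form (24), and it remains to realize $V$ independently of $\kappa$.

*Nonzero interaction.* Switch on only the chosen link. Clusters away from it do not evolve. With $G$ removed, the link Hamiltonians contain no $\kappa$, and their complex span contains $S_\pm$ and $S_z^2-N^2/4$.

These operators generate all traceless matrices, as is known in spin control [16]. Indeed, $[S_z^2,S_+]=\{S_z,S_+\}$, and

$$
\big[\{S_z,S_+\},S_+^k\big]=2kS_+^{k+1}. \tag{26}
$$

Commutators with $S_-$ turn $S_+^k$ into the whole rank-$k$ multiplet $\mathcal V_k$, and $\mathcal V_1\oplus\dots\oplus\mathcal V_N$ is the space of traceless matrices. Since ${\rm tr}\,h_0\ne0$, the group is $U(N+1)$. It is compact, so $V$ is a finite product of pulses.

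*Zero interaction.* The nonlinearity must now come from the statistics. That anyonic beam splitters can supply one was observed by Tosta, Galvão and Brod [17].

Take a segment with center $o$ and ends $p,q$, and aim at the link $(p,o)$. Let $E_1=a_p^\dagger a_o$ and $E_2=a_o^\dagger a_q$. Equation (1) gives

$$
E_1E_2=(n_o+1)a_p^\dagger a_q,\qquad E_2E_1=z_{qp}z_{po}z_{oq}\,n_oa_p^\dagger a_q.
$$

The product of the three phases is $e^{\pm i\gamma}$ for any ordering. Hence $E_3=[E_1,E_2]=[1+(1-e^{\pm i\gamma})n_o]a_p^\dagger a_q$. Using $[a_j^\dagger a_k,a_k^\dagger a_j]=n_j-n_k$, we obtain

$$
[E_3,E_3^\dagger]-[E_1,E_1^\dagger]-[E_2,E_2^\dagger]=2\nu\,n_o(n_o+1)(n_p-n_q),\qquad\nu=1-\cos\gamma. \tag{27}
$$

Work on the direct sum of the segment's Hilbert spaces over $\kappa\in\mathcal S$. The left side of Eq. (27) is the same commutator expression for every $\kappa$, so it belongs to the complexified control algebra of this sum.

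Consider the subalgebra generated by this operator, $E_1$ and $E_1^\dagger$. It annihilates $|N\rangle_q$ and preserves the space $n_q=0$. On that space, with $G$ removed, it contains $S_\pm$ and $\nu\,n_o(n_o+1)n_p$. It is invariant under spin rotations. Adding the rotated copy with $n_o\leftrightarrow n_p$ gives

$$
\nu(N+2)n_on_p=\nu(N+2)(N^2/4-S_z^2), \tag{28}
$$

which is a Hubbard interaction generated by the statistics.

To remove the factor $\nu$, note that a rotation-invariant space contains the component of each rank of any of its elements. The algebra thus contains $\nu\mathcal V_2$. The commutator $[\mathcal V_2,\mathcal V_2]$ has a rank-one component, because

$$
{\rm tr}\,S_z[S_+^2,S_-^2]=2\,{\rm tr}\,S_+^2S_-^2>0.
$$

The algebra therefore contains $\nu^2\mathcal V_1$, and by repeated commutation it contains $\nu^{2k+1}\mathcal V_2$ for all $k\ge0$.

On $\mathcal S$, the number $\nu$ takes finitely many positive values, so some odd polynomial equals 1 at all of them. This yields a $\kappa$-independent copy of $\mathcal V_2$, and by Eq. (26) a $\kappa$-independent copy of $su(N+1)$. Write $V$ as an exponential and lift its exponent to the subalgebra. At $U=0$ each pulse can be reversed in sign, so the theorem realizes this exponential exactly. It fixes $|N\rangle_q$, as required.

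### B. The walk and its cage

In this subsection a site label inside a ket denotes the cluster on that site. First set $\phi_j=0$. Let $P$ be the gate that swaps $|1\rangle$ and $|2\rangle$. Let $Y$ be a gate on link 4 with $Y|1\rangle=e^{i\beta}(|1\rangle+|4\rangle)/\sqrt2$, for any fixed $\beta$.

Since $P$ reflects the vector $|1\rangle-|2\rangle$, the product

$$
R=(PY)P(PY)^{-1}=PYPY^{-1}P \tag{29}
$$

is the reflection that exchanges $|1\rangle$ with $e^{i\beta}(|2\rangle+|4\rangle)/\sqrt2$. Define $L$ in the same way, with site 3 in place of site 1.

Restoring the $\phi_j$ is a diagonal conjugation on each segment. Then $R$ exchanges $|A_n\rangle$ with $|r_n\rangle$, and $L$ exchanges $|A_{n+1}\rangle$ with $|l_n\rangle$, where

$$
|r_n\rangle=e^{i\beta}\frac{e^{-i\phi_1}|B_n\rangle+e^{i\phi_4}|C_n\rangle}{\sqrt2},\qquad|l_n\rangle=e^{i\beta}\frac{e^{i\phi_2}|B_n\rangle+e^{-i\phi_3}|C_n\rangle}{\sqrt2}. \tag{30}
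$$

Each reflection fixes the cluster states orthogonal to those it exchanges. The overlap $\langle l_n|r_n\rangle$ equals $s$ up to a phase.

One period is $\mathcal U=LR$. This is a two-reflection walk of Szegedy's type [18]. AB cages of single quantum walkers were found by Perrin, Fuchs and Mosseri [19].

At fixed momentum, the reflected unit vectors $v_R$ and $v_L$ are the Fourier transforms of $(|A_n\rangle-|r_n\rangle)/\sqrt2$ and $(|A_n\rangle-|l_{n-1}\rangle)/\sqrt2$. After a shift of $k$, their overlap is $(1+se^{ik})/2$. The product of the reflections is the identity off their span. On the span it is a rotation with $\cos\epsilon=2|\langle v_L|v_R\rangle|^2-1$, which is Eq. (23).

If $s=0$, then $L$ fixes $|r_n\rangle$ and $R$ fixes $|l_n\rangle$. Successive periods give

$$
|A_0\rangle\to|r_0\rangle\to|l_{-1}\rangle\to|A_0\rangle. \tag{31}
$$

During $R$ or $L$, particles cannot leave their three-site segment. Every segment visited in Eq. (31) lies in the two rhombi at $A_0$. This proves confinement at all times, including during the pulses.

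If $s\ne0$, we use the standard group-velocity argument [20]. With $X=i\partial_k$,

$$
\frac{\mathcal U^{-p}X\mathcal U^p-X}p=\frac1p\sum_{q=0}^{p-1}\mathcal U^{-q}\left(i\,\mathcal U^{-1}\partial_k\mathcal U\right)\mathcal U^q.
$$

The right side is bounded. Except at finitely many $k$, it converges to its band-diagonal part, with eigenvalues $0$ and $\pm\epsilon'(k)$. The initial state has weight at least $|\langle v_R|A\rangle|^2=1/2$ in the two dispersive bands, and Eq. (23) gives $|\epsilon'|\ge|s\sin k|$. By dominated convergence,

$$
\lim_{p\to\infty}\frac{\langle X^2\rangle}{p^2}\ge\frac12\int_0^{2\pi}\frac{dk}{2\pi}\,s^2\sin^2k=\frac{s^2}4. \tag{32}
$$

This completes the derivation of Result 2.

### C. Explicit pulses for two anyons

For $N=2$ and $U\ne0$, each gate in Eq. (29) can be a single square pulse. We use commensurate Rabi cycles, an idea that Wampler and Klich applied to Floquet-Hubbard models [21].

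With $G$ removed, a pulse of amplitude $J_0$ couples $|d\rangle=(|2\rangle_p+e^{i\xi}|2\rangle_q)/\sqrt2$ to the separated pair with strength $2|J_0|$. The phase of $J_0$ sets $\xi$ freely, and the orthogonal doublon state is stationary. The two coupled levels have energies $-U/2\pm2\sqrt{|J_0|^2+U^2/16}$. For duration $\tau$ and any integer $\ell>|U|\tau/4\pi$,

$$
|J_0|^2=\frac{\pi^2\ell^2}{\tau^2}-\frac{U^2}{16}\quad\Longrightarrow\quad u=1+\left(e^{iU\tau/2}-1\right)|d\rangle\langle d|. \tag{33}
$$

The choice $\tau=2\pi/|U|$ with $\xi=\pi$ gives $P$. The choice $\tau=\pi/|U|$, with the appropriate sign in $\xi=\pm\pi/2$, gives $Y$ with $\beta=(\pi/4)\,{\rm sgn}\,U$. The same $\xi$ with $\tau=3\pi/|U|$ gives $Y^{-1}$.

One period consists of ten pulses and lasts $20\pi/|U|$. Large $\ell$ makes the hopping arbitrarily stronger than the interaction, and the cage remains exact. At $\theta=0$, these pulses move a boson pair by exactly one cell per period and confine a $\kappa=1/2$ pair forever.

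## VI. Conclusion

The two-anyon cage of Ref. [10] opens after a time of order $|U|^3/J_{\rm eff}^4$ in the static and time-averaged Hubbard models. With a small added detuning, the same harmonic drive cages any number of anyons permanently at finite frequency. For two anyons, a static detuning does so for every statistical phase. Pulsed hopping gives exact confinement on the infinite rhombic chain, even without an on-site interaction. There the condition $N(N-1)\kappa\pi-4N\theta\equiv\pi\pmod{2\pi}$ separates strict caging from ballistic transport.

Permanent caging requires exact tuning, and we have not evaluated the threshold $c_N$ of Sec. IV. The pulses of Sec. V are explicit for $N=2$ and $U\ne0$. In the other cases we have proved that finite sequences exist, without bounding their length.
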